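# A short proof of the formula for the longitudinal conductivity at conical band crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcelli, Pigozzi and Porta showed that each conical crossing at the Fermi level of a two-dimensional lattice model contributes $|Sv|^2/(16|\det S|)$ to the Kubo conductivity in the direction $v$. Here $S$ is the matrix describing the shape of the cone. We give an elementary proof in three short steps: one integration by parts, one $2\times2$ determinant and one rescaled integral. The proof needs no restriction on the tilt of the cones. The same argument computes the conductivity when more than two bands meet.

## 1. Statement and background

### Setting

Let $\Gamma^*\subset\mathbb R^2$ be a lattice, and give $\mathbb T=\mathbb R^2/\Gamma^*$ its Lebesgue measure. Let $H$ be a $C^2$ map from $\mathbb R^2$ to the Hermitian $N\times N$ matrices. Assume that $H(k+\gamma)=U_\gamma H(k)U_\gamma^*$ for $\gamma\in\Gamma^*$, with unitaries $U_\gamma$ independent of $k$. The eigenvalues $\lambda_1\le\dots\le\lambda_N$ of $H(k)$ are then continuous functions on $\mathbb T$, and the traces below are also functions on $\mathbb T$.

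We subtract the Fermi energy from $H$, so that the Fermi projector is $P(k)=\mathbf 1_{(-\infty,0]}(H(k))$. Fix a nonzero $v\in\mathbb R^2$, and put $\partial_v=v\cdot\nabla$ and $J=\partial_vH$. The Kubo conductivity at adiabatic rate $\eta>0$ is

$$
\sigma_v(\eta)=\frac1{4\pi^2\eta}\int_{\mathbb T}\left( i\int_{-\infty}^0 e^{\eta t}\operatorname{Tr}\big(J\,[P,e^{itH}Je^{-itH}]\big)\,dt+\operatorname{Tr}\big(P\,\partial_v^2H\big)\right)dk. \tag{1}
$$

The longitudinal conductivity of [1, Definition 2.3] is $\sigma_{jj}=\lim_{\eta\downarrow0}\sigma_{e_j}(\eta)$. We make two assumptions.

**(A)** The set $F=\{k\in\mathbb T:\det H(k)=0\}$ of Fermi points is finite.

Then $\mathbb T\setminus F$ is connected, so the number $m$ of negative eigenvalues is constant on it. Write $\lambda_-=\lambda_m$ and $\lambda_+=\lambda_{m+1}$.

**(B)** At each $\omega\in F$, two bands meet in a cone. That is, $\dim\ker H(\omega)=2$ and

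$$
\lambda_\pm(\omega+q)=c_\omega\cdot q\pm|S_\omega q|+o(|q|)\qquad(q\to0) \tag{2}
$$

for some $c_\omega\in\mathbb R^2$ and some invertible real $2\times2$ matrix $S_\omega$.

> **Theorem 1.** Under (A) and (B),
> $$\lim_{\eta\downarrow0}\sigma_v(\eta)=\frac1{16}\sum_{\omega\in F}\frac{|S_\omega v|^2}{|\det S_\omega|}.$$

If $S_\omega=(s_{ij})$, then $|S_\omega e_j|^2=s_{1j}^2+s_{2j}^2$. So the case $v=e_j$ is the main theorem of Marcelli, Pigozzi and Porta [1, Theorem 2.4]. By polarization, Theorem 1 also gives the whole symmetric part of the conductivity matrix, $\frac1{16}\sum_\omega S_\omega^TS_\omega/|\det S_\omega|$.

Our hypotheses differ from the wording of [1, Assumption 2.1] in two places.

- That assumption includes the tilt condition $|S_\omega q|-c_\omega\cdot q\ge C_*|q|$ with $C_*>0$. We do not need it.
- It expresses the two-band condition by requiring $\lambda_\pm$ to be simple in a punctured neighbourhood of $\omega$. What the proof in [1] uses, at the start of its Section 3.4, is $\dim\ker H(\omega)=2$, and the sequel [2] assumes this explicitly. In Section 3 we show that the formula can fail for a larger kernel, and we prove the correct formula for that case. Thus every Hamiltonian allowed by the wording of [1] is covered.

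### Previous results

The value $1/16$ per isotropic cone is classical in physics [5]. For the linear model with a tilted, anisotropic cone, see [6]. Giuliani, Mastropietro and Porta proved the isotropic value for weakly interacting graphene [4]. Cancès, Fermanian Kammerer, Levitt and Siraj-Dine proved it for non-interacting crystals with time-reversal symmetry and isotropic cones, using a time-averaged conductivity [3].

General cones are the generic case at quantum Hall transitions [7]. We know of two proofs that cover them.

- The proof in [1] consists of eight lemmas and propositions. It bounds $\nabla P$, rotates to imaginary time, and isolates the two bands by smooth energy cutoffs. It then converts the matrix elements of $J$ into second derivatives of $\lambda_\pm$. Since (2) cannot simply be differentiated twice, it needs further estimates and two double integrations by parts.
- Fabbri, Marcelli and Giuliani [2] obtain the whole conductivity matrix, including its antisymmetric part. They assume that $H$ is analytic and belongs to an analytic family in which the gap opens. Their proof uses the Euclidean many-body formalism, a Kato–Nagy reduction to two bands, a comparison with an effective relativistic model, and a linear map to the Dirac Hamiltonian.

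### What is new

The main contribution is the proof, which uses none of this machinery. The key point is that only one matrix element of $J$ matters, and only its pointwise limit along rays is needed. That limit can be read off from the undifferentiated expansion (2). We therefore construct no smooth two-band reduction and estimate no derivative of an eigenvalue, eigenvector or projector. The removal of the tilt condition and Theorem 2 below are by-products.

The ingredients are classical. Step 1 combines the sum-over-states form of the Kubo formula with the $f$-sum rule, a version of which is [1, Proposition 3.1]. Step 2 uses the idea of first-order degenerate perturbation theory [8]. It also uses the fact, familiar from the Landau–Zener problem [9], that the coupling at an avoided crossing is half the minimal gap. Localizing near the Fermi points is common to [1–4]. We prove all these steps below and use no result from those papers.

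As in [1, Theorem 2.4], we take (1) as the definition of the conductivity. Its derivation from the dynamics [1, Theorem 2.7] is a separate question, which we do not treat.

## 2. Proof of Theorem 1

For $k\notin F$, let $u_1,\dots,u_N$ be an orthonormal eigenbasis of $H(k)$ corresponding to $\lambda_1,\dots,\lambda_N$. Put

$$J_{ab}=\langle u_a,Ju_b\rangle,\qquad \Delta_{ab}=\lambda_a-\lambda_b.$$

The indices $a,b$ always satisfy $b\le m<a$. No regularity of the basis in $k$ is required.

### Step 1. An exact formula

The commutator $[P,X]$ has entries $-X_{ab}$ at $(a,b)$ and $X_{ba}$ at $(b,a)$, and its two diagonal blocks vanish. Hence the first term of the integrand in (1) equals

$$
2\sum_{a,b}|J_{ab}|^2\int_{-\infty}^0e^{\eta t}\sin(\Delta_{ab}t)\,dt=-2\sum_{a,b}\frac{\Delta_{ab}\,|J_{ab}|^2}{\eta^2+\Delta_{ab}^2}.
$$

Off $F$, the projector $P$ is $C^1$ by the Riesz formula. Differentiating $P^2=P$ shows that the diagonal blocks of the Hermitian matrix $\partial_vP$ vanish. Differentiating $[H,P]=0$ gives $[H,\partial_vP]=[P,J]$, that is,

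$$
(\partial_vP)_{ab}=-J_{ab}/\Delta_{ab}. \tag{3}
$$

So the second term of the integrand in (1) is

$$
\operatorname{Tr}(P\,\partial_vJ)=\partial_v\operatorname{Tr}(PJ)-\operatorname{Tr}(J\,\partial_vP)=\partial_v\operatorname{Tr}(PJ)+2\sum_{a,b}\frac{|J_{ab}|^2}{\Delta_{ab}}.
$$

Add the two terms, using $\frac1\Delta-\frac{\Delta}{\eta^2+\Delta^2}=\frac{\eta^2}{\Delta(\eta^2+\Delta^2)}$. Integrate over $\mathbb T$ with discs of radius $r$ around the Fermi points removed. Since $\operatorname{Tr}(PJ)$ is bounded, the divergence theorem shows that $\partial_v\operatorname{Tr}(PJ)$ contributes $O(r)$.

Now let $r\downarrow0$ with $\eta$ fixed. The integrand of (1) is bounded and the remaining sum is nonnegative, so we obtain

$$
\sigma_v(\eta)=\frac1{2\pi^2}\int_{\mathbb T}\sum_{a,b}\frac{\eta\,|J_{ab}|^2}{\Delta_{ab}\,(\eta^2+\Delta_{ab}^2)}\,dk. \tag{4}
$$

This step used only (A).

### Step 2. The cone determines the matrix element

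Fix $\omega\in F$ and write $S=S_\omega$, $c=c_\omega$. For $k\ne\omega$ near $\omega$, the eigenvalues $\lambda_\pm$ are simple by (B). So $M(k)=|\langle u_+,Ju_-\rangle|$ is well defined and continuous there. We claim that for every $q\neq0$,

$$
\lim_{\eta\downarrow0}M(\omega+\eta q)=\min_{t\in\mathbb R}|Sv+tSq|=|Sv|\,|\sin\theta|, \tag{5}
$$

where $\theta$ is the angle between $Sv$ and $Sq$.

Let $\Pi$ be the orthogonal projector onto $K=\ker H(\omega)$. For $x\in\mathbb R^2$, put

$$D(x)=\Pi\,\partial_xH(\omega)\big|_K .$$

This is a Hermitian operator on $K$ that depends linearly on $x$.

By compactness, every sequence $\eta\downarrow0$ has a subsequence along which $u_\pm=u_\pm(\omega+\eta q)$ converge to orthonormal vectors $w_\pm$. Since $\lambda_\pm\to0$, these vectors lie in $K$, and so they form a basis of $K$. Since $\Pi H(\omega)=0$, the eigenvalue equation gives

$$
\Pi\,\frac{H(\omega+\eta q)-H(\omega)}{\eta}\,u_\pm=\frac{\lambda_\pm(\omega+\eta q)}{\eta}\,\Pi u_\pm. \tag{6}
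$$

By (2), the limit of this identity is $D(q)w_\pm=(c\cdot q\pm|Sq|)\,w_\pm$.

This argument applies to every $q\neq0$. Therefore $A(x)=D(x)-c\cdot x$ has eigenvalues $\pm|Sx|$ for every $x$, and in particular it is traceless. For our fixed $q$, the matrix of $A(v+tq)=A(v)+tA(q)$ in the basis $w_+,w_-$ is thus

$$
\begin{pmatrix}y+t|Sq|&z\\ \bar z&-y-t|Sq|\end{pmatrix},\qquad y\in\mathbb R,\quad z=\langle w_+,J(\omega)w_-\rangle .
$$

Taking its determinant gives

$$|Sv+tSq|^2=(y+t|Sq|)^2+|z|^2\qquad\text{for all } t\in\mathbb R.$$

Hence $|z|=\min_t|Sv+tSq|$. Along the subsequence, $M(\omega+\eta q)\to|z|$. This value does not depend on the subsequence, which proves (5).

### Step 3. Rescaling

Put $\Delta=\lambda_+-\lambda_-$. By (2), $\Delta(\omega+q)=2|S_\omega q|+o(|q|)$. Choose disjoint open discs $B_\omega$ centred at the Fermi points, so small that $M$ is defined on $B_\omega\setminus\{\omega\}$ and $\Delta(k)\ge|S_\omega(k-\omega)|$ there.

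By (B), no eigenvalue other than $\lambda_\pm$ ever vanishes. So every $\Delta_{ab}$ with $(a,b)\ne(m+1,m)$ has a positive minimum on $\mathbb T$. Likewise, $\Delta$ has a positive minimum outside the discs. All these parts of (4) are $O(\eta)$.

It remains to integrate the term $(a,b)=(m+1,m)$ over each $B_\omega$. Substitute $k=\omega+\frac\eta2S^{-1}p$ and put $\delta=\Delta(k)/\eta$. This part of (4) becomes

$$
\frac1{8\pi^2|\det S|}\int_{\mathbb R^2}\mathbf 1_{B_\omega}(k)\,\frac{M(k)^2}{\delta\,(1+\delta^2)}\,dp,
$$

where $B_\omega$ is regarded as a single disc in $\mathbb R^2$.

On that disc, $M$ is bounded and $\delta\ge|p|/2$. So the integrand is dominated by the integrable function $C/\big(|p|(1+|p|^2)\big)$, uniformly in $\eta$. For fixed $p\ne0$, we have $\delta\to|p|$ as $\eta\downarrow0$. By (5), $M(k)\to|Sv||\sin\theta|$, where $\theta$ is the angle between $Sv$ and $p$. By dominated convergence, the contribution of $\omega$ tends to

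$$
\frac{|Sv|^2}{8\pi^2|\det S|}\int_0^{2\pi}\sin^2\theta\,d\theta\int_0^\infty\frac{dr}{1+r^2}=\frac{|Sv|^2}{16\,|\det S|}.
$$

Summing over $\omega\in F$ proves Theorem 1. ∎

## 3. Complements on the hypotheses

Nothing in this section is needed for Theorem 1.

### Two examples

Take $\Gamma^*=2\pi\mathbb Z^2$, $g(k)=2-\cos k_1-\cos k_2$, and

$$
h(k)=\begin{pmatrix}g(k)&\sin k_1-i\sin k_2\\ \sin k_1+i\sin k_2&-g(k)\end{pmatrix}.
$$

The eigenvalues are $\pm E(k)$, where $E^2=\sin^2k_1+\sin^2k_2+g^2$. They vanish only at $k=0$, where $E(k)=|k|+o(|k|)$. By Theorem 1, both $h$ and $2h$ have $\sigma_{jj}=1/16$.

**Critical tilt.** The Hamiltonian $h(k)+(\sin k_1)\mathbf 1$ has determinant $-\sin^2k_2-g^2$, which vanishes only at $0$. It satisfies (A) and (B) with $S=\mathbf 1$ and $c=e_1$, so $\sigma_{jj}=1/16$. The tilt conditions of [1, 2] exclude this example.

**A larger kernel.** The Hamiltonian $h\oplus2h$ has a single Fermi point. The eigenvalues nearest to zero are $\lambda_\pm=\pm E$. They are simple for $k\ne0$ and satisfy (2) with $S=\mathbf 1$ and $c=0$. So the wording of [1, Assumption 2.1] is met, and the formula would give $1/16$. But (1) is additive under direct sums, so $\sigma_{jj}=1/8$. The condition $\dim\ker H(\omega)=2$ therefore cannot be omitted.

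These examples have $U_\gamma=\mathbf 1$. To obtain the covariance convention of [1], with sites $y_1,\dots,y_N$ in the unit cell, conjugate by $\operatorname{diag}(e^{-ik\cdot y_n})$. This changes neither the eigenvalues nor the direct sum structure, so the conclusions are the same.

### Crossings of any multiplicity

Replace (B) by the following condition.

**(B′)** There is $\kappa>0$ such that $|\lambda_i(\omega+q)|\ge\kappa|q|$ for all $i$, all $\omega\in F$ and all small $q$.

This follows from (2) and the tilt condition applied to $\pm q$. It therefore holds under the literal wording of [1, Assumption 2.1]. Define $D_\omega(q)$ on $\ker H(\omega)$ as in Step 2, and let $Q_\omega(q)$ be its negative spectral projector.

> **Theorem 2.** Under (A) and (B′), the operator $D_\omega(q)$ is invertible for $q\neq0$, and
> $$\lim_{\eta\downarrow0}\sigma_v(\eta)=\frac1{8\pi}\sum_{\omega\in F}\int_{|q|=1}\operatorname{Tr}\big[(\partial_vQ_\omega(q))^2\big]\,ds(q),$$
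> where $ds$ is arc length.

The integrand is, up to normalization, the quantum metric of $Q_\omega$. The link between this metric and the conductivity is well known in physics; see for example [10].

*Proof.* We start from (4). The complement of small discs around the Fermi points contributes $O(\eta)$. In the disc around $\omega$, put $k=\omega+\eta q$ and $\delta_{ab}=\Delta_{ab}(k)/\eta\ge2\kappa|q|$. This disc contributes $\frac1{2\pi^2}\int G_\eta(q)\,dq$, integrated over the rescaled disc, where

$$
G_\eta(q)=\sum_{a,b}\frac{|J_{ab}|^2}{\delta_{ab}(1+\delta_{ab}^2)}\le\frac{C}{|q|(1+|q|^2)}.
$$

Fix $q\ne0$ and let $I=\{i:\lambda_i(\omega)=0\}$. If $a$ or $b$ lies outside $I$, then $\delta_{ab}\to\infty$ and that term tends to zero.

For $i\in I$, the ratio $\lambda_i(k)/\eta$ is bounded, because $|\lambda_i(k)|\le\|H(k)-H(\omega)\|$. Given a sequence $\eta\downarrow0$, pass to a subsequence along which $u_i\to w_i$ and $\lambda_i(k)/\eta\to\nu_i$ for all $i\in I$. The $w_i$ form an orthonormal basis of $\ker H(\omega)$. Identity (6), written for $u_i$, gives $D_\omega(q)w_i=\nu_iw_i$.

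By (B′), $\nu_i<0$ for $i\le m$ and $\nu_i>0$ for $i>m$. So $D_\omega(q)$ is invertible. With $\nu_{ab}=\nu_a-\nu_b$, we get

$$
G_\eta(q)\longrightarrow G(q):=\sum_{\nu_b<0<\nu_a}\frac{|\langle w_a,D_\omega(v)w_b\rangle|^2}{\nu_{ab}\,(1+\nu_{ab}^2)}.
$$

The right side is the same for every orthonormal eigenbasis of $D_\omega(q)$, so it does not depend on the subsequence. Dominated convergence gives $\int G_\eta\to\int_{\mathbb R^2}G$.

Finally, $D_\omega(rq)=rD_\omega(q)$. Hence, for $|q|=1$,

$$
\int_0^\infty G(rq)\,r\,dr=\frac\pi2\sum_{\nu_b<0<\nu_a}\frac{|\langle w_a,D_\omega(v)w_b\rangle|^2}{\nu_{ab}^2}=\frac\pi4\operatorname{Tr}\big[(\partial_vQ_\omega(q))^2\big].
$$

The last equality is (3) with $D_\omega,Q_\omega$ in place of $H,P$, since $\partial_vD_\omega=D_\omega(v)$. Integrating over the unit circle and dividing by $2\pi^2$ gives the result. ∎
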